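\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thm*}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\CH}{{\rm CH}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Zero cycles on squares of Calabi--Yau covers]{Zero cycles on the square of a Calabi--Yau cover of one or two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

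\begin{abstract}
We prove Voisin's conjecture on zero cycles of self-products for Calabi--Yau double covers of quadrics, and of intersections of two quadrics, branched along hyperplane sections. We also prove it for the smooth Calabi--Yau hypersurfaces defined by a quadratic form in the $r$-th powers of the coordinates. In each case the exterior square of the middle cohomology is supported on a divisor, as the generalized Hodge conjecture predicts.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective complex variety of dimension $n$ with $h^{n,0}(X)=1$ and $h^{i,0}(X)=0$ for $0<i<n$. The Hodge structure $\bigwedge^2H^n(X,\Q)$ has no component of type $(2n,0)$. Voisin conjectured the corresponding statement for zero cycles (\cite{V1}, \cite[Conjecture~4.37]{V2}): if $a,b$ are zero cycles of degree zero on $X$, then
\begin{equation}\tag{V}\label{V}
a\times b=(-1)^n\, b\times a \quad \text{in } \CH_0(X\times X).
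\end{equation}
She proved this for Kummer surfaces and for the K3 double planes branched along two cubics. In higher dimension it is known for certain hypersurfaces of Fermat type of dimension at most five, among them the Fermat sextic fourfold \cite{BLP}, for the Cynk--Hulek varieties \cite{LV}, and for intersections of diagonal quadrics with a Vandermonde coefficient matrix \cite{L}; see \cite{L} for further cases. These three results concern varieties whose motives are built from curves, and their proofs depend on that fact.

Here we settle the conjecture for two series of families, of unbounded dimension, without relating their motives to curves or assuming that they are finite dimensional. The first series consists of double covers.

\begin{thm*}
Let $Y$ be one of the following:
\begin{enumerate}
\item[(i)] the double cover of a complete intersection of $j$ quadrics in $\PP^{n+j}$ branched along $2(n+1-j)$ hyperplane sections, where $j\in\{1,2\}$ and $n\geq j$;
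\item[(ii)] the double cover of $\PP^n$ branched along two quadrics and $2n-2$ hyperplanes, where $n\geq 2$.
\end{enumerate}
If $Y$ has log terminal singularities, then \eqref{V} holds for every resolution $X$ of $Y$.
\end{thm*}

The quadrics and the hyperplanes are otherwise arbitrary. The assumption on the singularities holds, for instance, if the base is smooth and the branch divisor has normal crossings. It ensures that $X$ has the Hodge numbers required above. For $n=3$ and $j=2$ the varieties in (i) depend on $23$ parameters.

The second series consists of smooth Calabi--Yau complete intersections.

\begin{thm*}
Let $r,c\geq 2$ and $m=cr$. Let $X\subset \PP^{m-1}$ be a smooth complete intersection with equations
$$
f_k(\xi_1^r,\dots,\xi_m^r)=0, \qquad \sum_k \deg f_k=c.
$$
Suppose that $j$ of the forms $f_k$ are quadratic and the others linear, where $j=1$, or $j=r=2$. Then \eqref{V} holds for $X$.
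\end{thm*}

For $c=2$ these are the smooth hypersurfaces
$$
\sum_{i,k=1}^{2r} a_{ik}\,\xi_i^r\xi_k^r=0 \quad \text{in } \PP^{2r-1},
$$
which depend on $r(2r-1)$ parameters. Thus the Fermat sextic fourfold lies in a $15$-dimensional family of sextics satisfying \eqref{V}. Both theorems hold with integral coefficients. They imply that $\bigwedge^2H^n(X,\Q)$ is supported on a divisor in $X\times X$ (Corollary~\ref{ghc}). We do not prove the conjecture for all Calabi--Yau varieties; Remark~\ref{three} shows where the argument stops.

The proof is easiest to describe for a double cover $w^2=\ell_1\cdots\ell_m$ of an intersection of $j$ quadrics in $\PP(A)$. Let $q_s$, $s\in \C^j$, be the linear system of these quadrics. We show that the relevant zero cycles on the square of the cover are generated by the rulings of the quadratic forms
$$
q_s(x)+q_t(y)+\sum_i \lambda_i^2\,\ell_i(x)\ell_i(y) \quad \text{on } A\oplus A.
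$$
The parameters $(s,t)$ enter only through $s\otimes t$, and the exchange of the two factors transposes this tensor. On the square of the cover the exchange fixes a locus of codimension $n$. On the new parameter space it is trivial if $j=1$, and it fixes a divisor if $j=2$. In the first case the sign in \eqref{V} is a determinant. In the second case the quotient has negative canonical class, and its rational curves supply the relation.

The main tools have earlier sources. The auxiliary hypersurface of Lemma~\ref{gauss} is a geometric form of a Gauss sum; Terasoma used such hypersurfaces to study complete intersections of Fermat type \cite{T}. Lemma~\ref{fermat} rests on the inductive structure of Shioda and Katsura \cite{SK}, and Lemma~\ref{cayley} is the Cayley trick. Obtaining relations among zero cycles from quotients by finite groups goes back to Inose and Mizukami \cite{IM}. For an involution of a Calabi--Yau variety that fixes a divisor, the negativity of the canonical class of the quotient is used to this end by Chatzistamatiou \cite[Lemma~2.2]{Ch}.

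\section{Isotypic motives and quadric bundles}

\subsection{Notation}
Fix integers $r\geq 2$, $c\geq 1$, and put $m=cr$. Schemes are quasi-projective over $\C$ and may be singular or reducible. Unless stated otherwise, Chow groups and motives have coefficients in $F=\Q(\mu_r)$.

We write $M(U)$ for Voevodsky's motive with compact support of $U$, and put $M\{i\}=M(i)[2i]$. We use localization triangles, the formulas for projective bundles and for smooth blow-ups, and the identities
$$
M(U\times U')=M(U)\otimes M(U'), \qquad \CH_i(U,k)=\Hom(F\{i\}[k],M(U));
$$
see \cite[\S 3.5, \S\S 4.1--4.2]{Vo}. Here $\CH_i(U,k)$ is Bloch's higher Chow group \cite{B}, so that $\CH_i(U,0)=\CH_i(U)$. If a finite group $\Gamma$ acts on $U$, then $\CH_i(U/\Gamma)=\CH_i(U)^\Gamma$, and $M(U/\Gamma)=M(U)^\Gamma$ if the action is free. For a character $\theta$ of $\Gamma$ we put
$$
e_\theta=\frac{1}{|\Gamma|}\sum_{g\in \Gamma}\theta(g)^{-1}g_*,
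$$
and a subscript $\theta$ denotes the image of this projector.

The group $G=\mu_r^m/\mu_r$ acts diagonally on $P=\PP^{m-1}$. Let $G_i\subset G$ be the image of the $i$-th factor. We call a character of $G$ \emph{special} if it has the form
$$
\chi(g_1,\dots,g_m)=\psi(g_1\cdots g_m)
$$
for a faithful character $\psi$ of $\mu_r$. In Sections 1 and 2 we fix such a pair $\chi,\psi$. The letter $T$ always denotes a scheme with trivial group action.

\subsection{Negligible schemes}\label{negligible}
A $G$-scheme $U$ is called \emph{negligible} if $M(U)_\chi=0$. Then $\CH_i(U\times T,k)_\chi=0$ for all $i,k,T$. Since $\chi$ is nontrivial on every $G_i$, the following schemes are negligible:
\begin{enumerate}
\item[(a)] a scheme on which some $G_i$ acts trivially;
\item[(b)] a product $U'\times \Gm$ on which some $G_i$ acts by multiplication on the second factor alone;
\item[(c)] a product $T\times P$.
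\end{enumerate}
For (b) use the localization triangle of $\{0\}\subset\A^1$, and for (c) the projective bundle formula. A scheme stratified by negligible $G$-stable subschemes is negligible. So is the projectivization of an equivariant vector bundle on a negligible scheme.

\begin{lemma}\label{fermat}
Let $\Phi=\Phi_m\subset P$ be the Fermat hypersurface $\sum_i\nu_i^r=0$. There is a smooth projective scheme $T$ such that $F\{m-c-1\}$ is a direct summand of $M(\Phi)_\chi\otimes M(T)$. For $r=2$ one can take $T$ to be a point.
\begin{proof}
We use the same letter $\chi$ for the special character defined by $\psi$ in any number of variables divisible by $r$. Write $m=m'+m''$ with $m',m''$ positive multiples of $r$, and let $\Phi'\subset P'$ and $\Phi''\subset P''$ be the corresponding Fermat hypersurfaces, with equations $f',f''$.

A point of $\Phi\setminus(\Phi'\sqcup\Phi'')$ has the form $(a\nu':b\nu'')$ with $ab\neq 0$ and $a^rf'(\nu')+b^rf''(\nu'')=0$. The subgroup $\mu_r\subset G$ that multiplies $a$ acts freely on this set and lies in the kernel of $\chi$. By the equation, the quotient is the complement of the strict transforms of $\Phi'\times P''$ and $P'\times \Phi''$ in the blow-up of $P'\times P''$ along $\Phi'\times\Phi''$. All the loci removed are negligible, and so is $P'\times P''$. The blow-up formula gives
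$$
M(\Phi)_\chi\cong M(\Phi')_\chi\otimes M(\Phi'')_\chi\{1\}.
$$
Applying this repeatedly, with $\chi^{-1}$ in place of $\chi$, we find that $M(\Phi)_{\chi^{-1}}$ is a direct summand of $M(T)\{c-1\}$ for $T=(\Phi_r)^c$. If $r=2$ then $\Phi_2$ consists of two points and $M(\Phi_2)_\chi=F$, so a point will do for $T$.

The space $H^{m-2}(\Phi,F)_\chi$ has dimension one \cite[Proposition~7.4]{D}, and $G$ acts trivially on the cohomology in the other degrees. Hence the identity of $M(\Phi)_\chi$ has trace $\pm1$, and $F$ is a direct summand of $M(\Phi)_\chi\otimes M(\Phi)_\chi^\vee$. Since $M(\Phi)_\chi^\vee=M(\Phi)_{\chi^{-1}}\{2-m\}$, the lemma follows.
\end{proof}
\end{lemma}

\begin{lemma}\label{cayley}
Let $Z$ be a negligible $G$-scheme, $E$ an equivariant vector bundle of rank $\rho+1$ on $Z$, and $Z_0$ the zero locus of an invariant section of $E$. Let $C\subset \PP(E^\vee)$ be the locus of lines in $E^\vee$ that annihilate the section. For all $i\in\Z$ and all $T$ there is an isomorphism
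$$
\CH_i(Z_0\times T)_\chi\cong \CH_{i+\rho}(C\times T)_\chi .
$$
It commutes with every automorphism of $(Z,E)$ that preserves the section and commutes with $G$.
\begin{proof}
Both $Z$ and $\PP(E^\vee)$ are negligible. The boundary maps of the localization sequences therefore identify the two groups with
$$
\CH_i((Z\setminus Z_0)\times T,1)_\chi \quad\text{and}\quad \CH_{i+\rho}((\PP(E^\vee)\setminus C)\times T,1)_\chi .
$$
The projection $\PP(E^\vee)\setminus C\to Z\setminus Z_0$ is an affine bundle of rank $\rho$, so flat pullback is an isomorphism between these. All three maps are natural.
\end{proof}
\end{lemma}

We call $C$ the \emph{Cayley hypersurface} of the section.

\begin{lemma}\label{quadrics}
Let $N\geq 2$, let $\mathbf{P}\to S$ be a projective bundle with fibre $\PP^{2N-1}$, and let $Q\subset \mathbf{P}$ be the zero scheme of a section of a line bundle of degree two on the fibres. The cokernel of the Gysin map
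$$
\iota^*:\CH_N(\mathbf{P})\to \CH_{N-1}(Q)
$$
is generated by the linear spaces $\PP^{N-1}$ contained in the nondegenerate closed fibres of $Q\to S$. The class of such a space depends only on its ruling, and the two rulings of a fibre have opposite classes in the cokernel.
\begin{proof}
Consider first a quadratic form in $2N$ variables over a field containing $\C$, with kernel of dimension $\kappa$ and zero scheme $Q_0\subset\PP^{2N-1}$. We claim that $\CH_i(Q_0)$ is generated by $\iota^*[\PP^{i+1}]$ if $0\leq i<N-1$, and also if $i=N-1$ and $\kappa>0$. This is clear for the zero form. Otherwise $\iota^*[\PP^{i+1}]$ has degree two, so it suffices to show that the group has dimension at most one. Chow groups with coefficients in $F$ inject under field extensions, so we may assume that the field is algebraically closed.

Now $Q_0$ is a cone with vertex $\PP^{\kappa-1}$ over a smooth, possibly empty, quadric $Q_1$ of dimension $2N-\kappa-2$. For $i<\kappa$ the group $\CH_i(Q_0)$ comes from the vertex, and for $i\geq\kappa$ it is $\CH_{i-\kappa}(Q_1)$. The latter has dimension at most one unless $2(i-\kappa)=\dim Q_1$, that is, unless $i=N-1+\kappa/2$. This proves the claim.

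Let $V\subset Q$ be a subvariety of dimension $N-1$, and $S'$ the closure of its image in $S$. If $\dim S'>0$, the generic fibre of $V\to S'$ has dimension less than $N-1$. By the claim, $V$ is equivalent modulo the image of $\iota^*$ to a cycle lying over a proper closed subset of $S'$. By induction on $\dim S'$ the cokernel is generated by cycles in closed fibres, and by the claim the degenerate fibres contribute nothing.

The group $\CH_{N-1}$ of a nondegenerate fibre is generated by its linear spaces. These form two families, each parametrized by a rational homogeneous variety, and the sum of the two classes is $\iota^*[\PP^N]$.
\end{proof}
\end{lemma}

\subsection{Rulings and square roots}\label{rulings}
Let $\varphi$ be a nondegenerate quadratic form on $\C^{2N}$, and let $\Delta$ be $(-1)^N$ times the determinant of its Gram matrix. Given a maximal isotropic subspace $L$, choose a basis $v_1,\dots,v_N$ of $L$, complete it to a hyperbolic basis $v_1,\dots,v_N,v_1',\dots,v_N'$, and put
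$$
w(L)=\det(v_1,\dots,v_N,v_1',\dots,v_N')^{-1}.
$$
Then $w(L)^2=\Delta$, and $L\mapsto w(L)$ identifies the two rulings with the two square roots of $\Delta$. If $g$ is a linear automorphism and $\varphi'\circ g=\alpha\varphi$ with $\alpha\in\C^*$, then the vectors $gv_i,\alpha^{-1}gv_i'$ form a hyperbolic basis for $\varphi'$. Therefore
\begin{equation}\label{transform}
w(gL)=\alpha^N\det(g)^{-1}\,w(L).
\end{equation}

\section{The exchange of the two factors}

\subsection{}\label{setting}
Let $j\geq 1$, and let $A$ be a complex vector space of dimension
\begin{equation}\label{CY}
N=m-c+2j.
\end{equation}
Put $n=N-1-j$. Let $q_1,\dots,q_j$ be quadratic forms and $\ell_1,\dots,\ell_m$ linear forms on $A$. We write $B\subset\PP(A)$ for the zero scheme of the $q_k$, and $Y\to B$ for the $\mu_r$-cover
$$
w^r=\ell_1\cdots\ell_m
$$
in the total space of $\OO_B(c)$. When $B$ is a complete intersection, it has dimension $n$, and \eqref{CY} makes the dualizing sheaf of $Y$ trivial. No smoothness or transversality is assumed in this section.

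For $s\in\C^j$ and $\lambda\in\C^m$ put
$$
q_s=\sum_k s_kq_k,\qquad \beta_\lambda(x,y)=\sum_i\lambda_i^r\,\ell_i(x)\ell_i(y),
$$
and define
$$
H=\{(x,y,\lambda)\in B\times B\times P:\ \beta_\lambda(x,y)=0\}.
$$
The group $G$ acts on $H$ through $\lambda$. We denote by $\tau$ the exchange of the factors of $Y\times Y$, and also the exchange of $x$ and $y$ on $H$.

\begin{lemma}\label{gauss}
There is an isomorphism
$$
M(H)_\chi\cong M(Y\times Y)_{\psi^{-1}\boxtimes\psi^{-1}}\otimes M(\Phi)_\chi
$$
under which $\tau$ corresponds to $\tau\otimes {\rm id}$.
\begin{proof}
Let $B^\circ\subset B$ be the open set where no $\ell_i$ vanishes. Let $Y^\circ$ and $H^\circ$ be the parts of $Y$ and $H$ over $B^\circ$ and $B^\circ\times B^\circ$. Stratify $H\setminus H^\circ$ according to which $\lambda_i$ and which products $\ell_i(x)\ell_i(y)$ vanish. A stratum on which some $\lambda_i$ vanishes is of type \ref{negligible}(a). On any other stratum some $\ell_i(x)\ell_i(y)$ vanishes, so that $\lambda_i$ does not occur in the equation. After normalizing another coordinate of $\lambda$ to $1$, this stratum is of type \ref{negligible}(b). Hence $M(H)_\chi=M(H^\circ)_\chi$.

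Consider the $G$-torsor
$$
W=\{(x,y,\zeta)\in B^\circ\times B^\circ\times P:\ (\zeta_i^r)_i=(\ell_i(x)\ell_i(y))_i \text{ in } P\}
$$
over $B^\circ\times B^\circ$. The morphism
$$
W\times\Phi\to H^\circ,\qquad (x,y,\zeta,\nu)\mapsto (x,y,(\nu_i/\zeta_i)_i),
$$
is a torsor for the diagonal action of $G$. The action of $G$ on $H^\circ$ is induced by its action on $\Phi$. Thus
$$
M(H^\circ)_\chi\cong M(W)_{\chi^{-1}}\otimes M(\Phi)_\chi .
$$
The product $\zeta_1\cdots\zeta_m$ identifies $W/\ker\chi$ with the torsor of $r$-th roots of $\prod_i\ell_i(x)\ell_i(y)$. This torsor is the quotient of $Y^\circ\times Y^\circ$ by the antidiagonal $\mu_r$, so
$$
M(W)_{\chi^{-1}}\cong M(Y^\circ\times Y^\circ)_{\psi^{-1}\boxtimes\psi^{-1}}.
$$
Finally, $\mu_r$ acts trivially on the reduced scheme $Y\setminus Y^\circ$, so we may replace $Y^\circ$ by $Y$. Every morphism used commutes with $\tau$, which leaves $\zeta$, $\nu$ and $\lambda$ unchanged.
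\end{proof}
\end{lemma}

\subsection{A quadric bundle}\label{bundle}
From now on we normalize $\lambda_1=1$ on the torus of $P$, and identify this torus with $\Gm^{m-1}$. For $s,t\in\C^j\setminus 0$ and $\lambda\in\Gm^{m-1}$ consider the quadratic form
$$
\varphi_{s,t,\lambda}(x,y)=q_s(x)+q_t(y)+\beta_\lambda(x,y)
$$
on $A\oplus A$. Let $\mathbf{P}$ be the space of all $(x,y,s,t,\lambda)$ with $(x,y)\neq(0,0)$, modulo the action
\begin{equation}\label{torus}
(a,b)\cdot(x,y,s,t,\lambda)=(ax,\,by,\,a^{-1}bs,\,ab^{-1}t,\,\lambda)
\end{equation}
of $\Gm^2$. It is a projective bundle with fibre $\PP^{2N-1}$ over
$$
S=\{s\otimes t\in\C^j\otimes\C^j:\ s,t\neq 0\}\times\Gm^{m-1},
$$
and it is negligible by \ref{negligible}(b). The action \eqref{torus} multiplies $\varphi$ by $ab$. Hence $\varphi=0$ defines a subscheme $Q\subset\mathbf{P}$ as in Lemma~\ref{quadrics}. We let $\tau$ act on $\mathbf{P}$ and $Q$ by
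$$
\tau(x,y,s,t,\lambda)=(y,x,t,s,\lambda).
$$

\begin{lemma}\label{reduction}
For every $T$ there is a $\tau$-equivariant surjection
$$
\CH_{N-1}(Q\times T)_\chi\to \CH_{m-c-1}(H\times T)_\chi .
$$
\begin{proof}
The scheme $H$ is the zero locus of the section $((q_k(x))_k,(q_k(y))_k,\beta)$ of a vector bundle of rank $2j+1$ on the negligible scheme $\PP(A)\times\PP(A)\times P$. Its Cayley hypersurface $C$ has the equation
$$
q_s(x)+q_t(y)+z\,\beta_\lambda(x,y)=0.
$$
Here $(s,t,z)\in\C^{2j+1}\setminus 0$, and the coordinates are taken modulo
\begin{equation}\label{scaling}
(x,y,\lambda,s,t,z)\sim\Big(ax,\,by,\,d\lambda,\,\frac{\alpha s}{a^2},\,\frac{\alpha t}{b^2},\,\frac{\alpha z}{abd^r}\Big),\qquad a,b,d,\alpha\in\C^*.
\end{equation}
The involution $\tau$ exchanges $(x,s)$ with $(y,t)$. By \eqref{CY} and Lemma~\ref{cayley} there is a $\tau$-equivariant isomorphism
$$
\CH_{m-c-1}(H\times T)_\chi\cong\CH_{N-1}(C\times T)_\chi .
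$$

Let $C^\circ\subset C$ be the open set where $s$, $t$, $z$ and all $\lambda_i$ are nonzero. We show that its complement contributes nothing to the last group. The loci $\lambda_i=0$ are of type \ref{negligible}(a), and the locus $z=0$ is of type \ref{negligible}(c). The locus $C_1=\{s=0\}$ is the Cayley hypersurface of the section $((q_k(y))_k,\beta)$ of a bundle of rank $j+1$, whose zero locus is
$$
H_1=\{(x,y,\lambda)\in\PP(A)\times B\times P:\ \beta_\lambda(x,y)=0\}.
$$
In turn, $H_1$ is the Cayley hypersurface of the section $\beta_\lambda(\,\cdot\,,y)$ of the bundle $A^\vee\otimes\OO(1,r)$ of rank $N$ on $B\times P$. Call its zero locus $H_2$. Two applications of Lemma~\ref{cayley} give
$$
\CH_{N-1}(C_1\times T)_\chi\cong\CH_{N-1-j}(H_1\times T)_\chi\cong\CH_{-j}(H_2\times T)_\chi=0.
$$
The same holds for the locus $t=0$. Thus restriction is an isomorphism
$$
\CH_{N-1}(C\times T)_\chi\cong\CH_{N-1}(C^\circ\times T)_\chi .
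$$

On $C^\circ$ we may normalize $\lambda_1=z=1$. What remains of \eqref{scaling} is given by $d=1$ and $\alpha=ab$, and this is the action \eqref{torus}. So $C^\circ$ is the open subset $\{x\neq0,\ y\neq0\}$ of $Q$, compatibly with $G$ and $\tau$. Restriction to an open subset is surjective on Chow groups.
\end{proof}
\end{lemma}

\begin{lemma}\label{sign}
Suppose that $j=1$, or that $j=r=2$ and $T$ is a point. Then $\tau$ acts on $\CH_{N-1}(Q\times T)_\chi$ as $(-1)^n$.
\begin{proof}
Since $\mathbf{P}$ is negligible, $e_\chi$ kills the image of the Gysin map. By Lemma~\ref{quadrics} the group is generated by the classes $e_\chi[L]$, where $L$ is a maximal linear space in a nondegenerate closed fibre over $S\times T$. Changing the ruling changes the sign of $e_\chi[L]$.

\emph{Case $j=1$.} Every point of $S$ has a representative with $s=t$. Then $\tau$ preserves the fibre and acts on it by the orthogonal transformation $(x,y)\mapsto(y,x)$ of $A\oplus A$, whose determinant is $(-1)^N$. By \eqref{transform} it preserves the rulings if $N$ is even and exchanges them if $N$ is odd. Since $n=N-2$, we are done.

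\emph{Case $j=r=2$.} Now $N=m/2+4$ and $n=N-3$. Put $u_i=\lambda_i^2$, fix a basis of $A$, and let $\Delta(s,t,u)$ be the signed determinant of $\varphi_{s,t,\lambda}$ as in \ref{rulings}. Before we set $u_1=1$, it is homogeneous of degree $2N$ in $s,t,u_1,\dots,u_m$. By \eqref{transform}, the square root $w(L)$ is unchanged by the action \eqref{torus} and is multiplied by $(-1)^N$ under $\tau$. In particular, $\Delta$ is invariant under $(s,t)\mapsto(as,a^{-1}t)$ and $(s,t)\mapsto(t,s)$. It is therefore a polynomial in $u$ and
$$
p_0=s_1t_1,\qquad p_1=s_1t_2+s_2t_1,\qquad p_2=s_2t_2,
$$
homogeneous of degree $2N$ when the $p_k$ have weight $2$ and the $u_i$ have weight $1$.

Let $\tilde S\to S$ be the double cover $w^2=\Delta$. A point $\sigma\in\tilde S$ with $\Delta\neq0$ determines a fibre of $Q$ together with a ruling. Choose $L_\sigma$ in this ruling and put
$$
f(\sigma)=(1+(-1)^N\tau_*)\,e_\chi[L_\sigma]\in\CH_{N-1}(Q).
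$$
We have to show that $f=0$.

A change of the sign of $w$ changes the sign of $f$. So does a change of the sign of one $\lambda_i$, because $\chi$ is nontrivial on $G_i$. The action of $\tau$ gives
$$
f(t\otimes s,\lambda,(-1)^Nw)=(-1)^Nf(s\otimes t,\lambda,w),
$$
and hence $f(t\otimes s,\lambda,w)=f(s\otimes t,\lambda,w)$. The point $p=(p_0,p_1,p_2)$ determines $s\otimes t$ up to transposition. It follows that $f$ is constant on the fibres of the finite surjective morphism
$$
h:\tilde S\to Z,\qquad (s\otimes t,\lambda,w)\mapsto(p,\,u,\,\lambda_2\cdots\lambda_mw),
$$
where
$$
Z=\{(p,u,v)\in(\A^3\setminus0)\times\Gm^{m-1}\times\A^1:\ v^2=u_2\cdots u_m\Delta\}.
$$

Fix $\sigma\in\tilde S$ with $\Delta\neq0$. The scheme $Z$ is \'etale over $(\A^3\setminus0)\times\Gm^{m-1}$ at $h(\sigma)$, so this point lies on a single component $Z_1$ of $Z$. We regard $(\A^3\setminus0)\times\Gm^{m-1}$ as an open subset of the weighted projective space
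$$
\W=\PP(2,2,2,1,\dots,1)
$$
with coordinates $p_0,p_1,p_2,u_1,\dots,u_m$. Since $m\geq2$, this space is well formed, and $K_\W$ has degree $-(m+6)$. Let $\bar Z$ be the normalization of $\W$ in the function field of $Z_1$. The finite morphism $\bar Z\to\W$ has degree at most two. Its reduced branch divisor $R$ is contained in $\{u_1\cdots u_m\Delta=0\}$, and $K_{\bar Z}$ is the pullback of $K_\W+\frac12R$. Now
\begin{equation}\label{degree}
\deg\big(K_\W+\tfrac12R\big)\leq-(m+6)+\tfrac12(m+2N)=-2.
\end{equation}
Thus $K_{\bar Z}$ is negative on general complete intersection curves, and these lie in the smooth locus of $\bar Z$. By the theorem of Miyaoka and Mori \cite{MM}, $\bar Z$ is uniruled. As it is projective, every point of $\bar Z$ lies on a rational curve.

Let $Z'\subset\bar Z$ be the normalization of $Z_1$. It is open in $\bar Z$ and quasi-affine, so it contains no complete curve. Hence there is a nonconstant morphism $\gamma:\PP^1\to\bar Z$ such that $\gamma(0)$ lies over $h(\sigma)$ and $\gamma(\infty)\notin Z'$. The curve $D=\gamma^{-1}(Z')$ is an open subset of $\A^1$ containing $0$, and $D\to Z$ is proper.

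Consider the pairs $(\sigma',L)$, where $\Delta(\sigma')\neq0$ and $L$ belongs to the ruling determined by $\sigma'$. Let $\mathcal{L}$ be the closure of this set in the relative Grassmannian of $\mathbf{P}\times_S\tilde S$ over $\tilde S$. The projection $\mathcal{L}\times_ZD\to D$ is proper, and its image contains a neighbourhood of $0$. So there is a smooth curve $D'$, finite and surjective over $D$, with a morphism $D'\to\mathcal{L}$ over $Z$. It carries a $\PP^{N-1}$-bundle that maps properly to $Q$. Pull the coordinate function of $\A^1$ back to this bundle and push its divisor forward to $Q$. We obtain a relation
$$
\sum_kn_k[L_{\sigma_k}]=0\quad\text{in }\CH_{N-1}(Q),
$$
where the sum is nonempty, $n_k>0$ and $h(\sigma_k)=h(\sigma)$. Since $f(\sigma_k)=f(\sigma)$ for all $k$, this gives $f(\sigma)=0$.
\end{proof}
\end{lemma}

\begin{proposition}\label{key}
In the setting of \ref{setting}, suppose that $j=1$ or $j=r=2$. For every faithful character $\psi$ of $\mu_r$, the involution $\tau$ acts on $\CH_0(Y\times Y)_{\psi\boxtimes\psi}$ as $(-1)^n$.
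\begin{proof}
Take $T$ as in Lemma~\ref{fermat}, a point if $r=2$. By Lemma~\ref{gauss}, the motive
$$
M(Y\times Y)_{\psi^{-1}\boxtimes\psi^{-1}}\{m-c-1\}
$$
is a direct summand of $M(H\times T)_\chi$, compatibly with $\tau$. So $\CH_0(Y\times Y)_{\psi^{-1}\boxtimes\psi^{-1}}$ embeds equivariantly in $\CH_{m-c-1}(H\times T)_\chi$. On the latter group $\tau$ acts as $(-1)^n$, by Lemmas~\ref{reduction} and~\ref{sign}. As $\psi$ was arbitrary, we may replace it by $\psi^{-1}$.
\end{proof}
\end{proposition}

\section{Application: Voisin's conjecture}

\subsection{}\label{facts}
We need two standard facts. First, suppose that $Z\subset\PP^d$ is defined by fewer than $d$ equations whose degrees add up to at most $d$. Then $\CH_0(Z)=F$, and every point of $Z$ lies on a rational curve in $Z$. Indeed, for general equations $Z$ is a smooth Fano variety and hence rationally chain connected \cite[V.2.13]{K}. The assertion for arbitrary equations follows by specializing the equations together with two points.

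Second, it suffices to prove \eqref{V} with coefficients in $F$. The integral cycle $a\times b-(-1)^nb\times a$ has zero pushforward to both factors. It therefore lies in the Albanese kernel of $X\times X$, which is torsion free by Roitman's theorem \cite{R}.

\begin{thm}\label{thmA}
Let $Y$ be one of the following:
\begin{enumerate}
\item[(i)] the double cover $w^2=\ell_1\cdots\ell_{2(n+1-j)}$ of a complete intersection of $j$ quadrics in $\PP^{n+j}$, where $j\in\{1,2\}$ and $n\geq j$;
\item[(ii)] the double cover $w^2=q_1q_2\,\ell_1\cdots\ell_{2n-2}$ of $\PP^n$, where $n\geq2$.
\end{enumerate}
Here the $\ell_i$ are linear forms and the $q_k$ quadratic forms. If $Y$ has log terminal singularities, then \eqref{V} holds for every resolution $X$ of $Y$.
\begin{proof}
We first prove the relation in $\CH_0(Y\times Y)$, with no assumption on the singularities. In case (i) we are in the setting of \ref{setting} with $r=2$ and $c=n+1-j$. The invariant part of $\CH_0(Y)$ is $\CH_0(B)=F$, by \ref{facts}. Hence zero cycles $a,b$ of degree zero are anti-invariant, and $a\times b\in\CH_0(Y\times Y)_{\psi\boxtimes\psi}$. Proposition~\ref{key} gives $b\times a=(-1)^na\times b$.

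In case (ii), let $B\subset\PP^{n+2}$ be defined by $y_1^2=q_1(x)$ and $y_2^2=q_2(x)$. Let $Y'$ be the double cover $w^2=\ell_1\cdots\ell_{2n-2}$ of $B$; it is of type (i). The morphism
$$
Y'\to Y,\qquad (x,y_1,y_2,w)\mapsto(x,y_1y_2w),
$$
is finite and surjective. Zero cycles of degree zero on $Y$ lift to such cycles on $Y'$, and the relation follows by pushforward.

If $Y$ is log terminal, the fibres of $X\to Y$ are rationally chain connected \cite[Corollary~1.5]{HM}. So are those of $X\times X\to Y\times Y$. We may therefore send a point of $Y\times Y$ to the class in $\CH_0(X\times X)$ of any point above it. This assignment respects rational equivalence with coefficients in $F$, because every curve in $Y\times Y$ is dominated by a curve in $X\times X$. It is inverse to the pushforward. Thus $\CH_0(X\times X)\cong\CH_0(Y\times Y)$, and the relation holds on $X\times X$.
\end{proof}
\end{thm}

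\subsection{}\label{settingB}
Now let $c\geq2$, and let $X\subset P$ be a smooth complete intersection with equations $f_k(\xi_1^r,\dots,\xi_m^r)=0$. We assume that $j\geq1$ of the forms $f_k$ are quadratic and that the remaining $c-2j$ are linear. Let $A\subset\C^m$ be the common kernel of the linear ones, let $q_1,\dots,q_j$ be the restrictions to $A$ of the quadratic ones, and let $\ell_1,\dots,\ell_m$ be the coordinates. We are then in the setting of \ref{setting}, and $\dim X=n$.

The group $G$ acts on $X$. Let $\chi$ be a special character, defined by $\psi$. The map $\xi\mapsto((\xi_i^r)_i,\prod_i\xi_i)$ induces finite bijective morphisms $X/G\to B$ and $X/\ker\chi\to Y$. Consequently
\begin{equation}\label{quotients}
\CH_0(X)^G=\CH_0(B)=F,\qquad \CH_0(X\times X)_{\chi\boxtimes\chi}=\CH_0(Y\times Y)_{\psi\boxtimes\psi}.
\end{equation}

It remains to deal with the other characters. A character $g\mapsto\prod_ig_i^{a_i}$ of $G$ is given by a sequence $(a_1,\dots,a_m)$ in $\Z/r$ with sum zero. It is special if and only if all $a_i$ are equal to one generator of $\Z/r$. By a \emph{block} of a sequence we mean a nonempty set of indices whose entries have sum zero.

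\begin{lemma}\label{blocks}
Let $(a_1,\dots,a_{dr})$ be a sequence in $\Z/r$ with sum zero. Either its indices can be partitioned into $d+1$ blocks, or all $a_i$ are equal to one generator of $\Z/r$.
\begin{proof}
Suppose there is no such partition. Order the sequence in any way, and consider the partial sums $a_1+\dots+a_i$ for $0\leq i<dr$. If some value occurred $d+1$ times, cutting the cyclically ordered sequence at these places would give $d+1$ blocks. So every element of $\Z/r$ occurs exactly $d$ times, for every ordering.

If the sequence were not constant, we could order it so that $a_1\neq a_2$. Exchanging these two entries would change exactly one partial sum, which is impossible. Hence the sequence is constant. Its value generates $\Z/r$ because every element occurs as a partial sum.
\end{proof}
\end{lemma}

\begin{lemma}\label{others}
In the setting of \ref{settingB} the following holds.
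\begin{enumerate}
\item[(i)] If a character $\theta$ of $G$ is neither trivial nor special, then $\CH_0(X)_\theta=0$.
\item[(ii)] If $\chi\neq\chi'$ are special, then $\CH_0(X\times X)_{\chi\boxtimes\chi'}=0$.
\end{enumerate}
\begin{proof}
Put $d=1$ in case (i). In case (ii) put $d=2$ and $\theta=\chi\boxtimes\chi'$. Then $\theta$ is a character of $G^d$, given by a sequence of length $dcr$. By Lemma~\ref{blocks} its indices can be partitioned into $dc+1$ blocks. Number the blocks $0,\dots,dc$, and let $b(i)$ be the block containing $i$. In case (ii) some block meets both halves of the sequence: a block within one half has at least $r$ elements, and there are more than $2c$ blocks. Let $\Gamma\subset G^d$ be the image of the tuples that are constant on each block. The character $\theta$ is trivial on $\Gamma$.

The smooth connected variety $X$ lies in no hyperplane. So $\CH_0(X^d)$ is generated by points $\xi$ whose coordinates $\xi_1,\dots,\xi_{dm}$ are all nonzero. Fix such a point. Let $Z\subset\PP^{dc}$ be the set of $t$ for which each of the $d$ vectors of length $m$ that make up $(t_{b(i)}\xi_i^r)_i$ is a zero of all the $f_k$. The degrees of these equations add up to $dc$, and there are fewer than $dc$ of them. By \ref{facts} there is a rational curve in $Z$ through $(1:\dots:1)$. Along this curve the formula
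$$
t\mapsto\big(t_{b(i)}^{1/r}\,\xi_i\big)_i
$$
defines a morphism $\gamma:\PP^1\to X^d/\Gamma$ whose image contains the class of $\xi$.

The homomorphism $t\mapsto(t_{b(i)})_i$ from the torus of $\PP^{dc}$ to the torus of $P^d$ is injective; in case (ii) this uses the block that meets both halves. Hence $\gamma$ has a nonconstant projection to one of the factors of $B^d$. The image of that projection is a projective curve and meets every coordinate hyperplane. So the image of $\gamma$ contains the class of a point $\eta\in X^d$ with $\eta_i=0$ for some index $i$ with $a_i\neq0$.

Since $\theta$ is trivial on $\Gamma$, we have $e_\theta[\xi]=e_\theta[\eta]$. But $\theta$ is nontrivial on the stabilizer of $\eta$, so $e_\theta[\eta]=0$.
\end{proof}
\end{lemma}

\begin{thm}\label{thmB}
Let $X$ be a smooth complete intersection as in \ref{settingB}, with $j=1$ or $j=r=2$. Then \eqref{V} holds for $X$.
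\begin{proof}
Let $a,b$ be zero cycles of degree zero. By \eqref{quotients} and Lemma~\ref{others}(i),
$$
a=\sum_\chi a_\chi,\qquad b=\sum_\chi b_\chi,
$$
where $\chi$ runs through the special characters and $a_\chi,b_\chi\in\CH_0(X)_\chi$. Lemma~\ref{others}(ii) gives $a\times b=\sum_\chi a_\chi\times b_\chi$. By \eqref{quotients} and Proposition~\ref{key}, the involution $\tau$ multiplies each term by $(-1)^n$.
\end{proof}
\end{thm}

\begin{corollary}\label{ghc}
Let $X$ be as in Theorem~\ref{thmA} or Theorem~\ref{thmB}. Then the sub-Hodge structure
$$
\textstyle\bigwedge^2H^n(X,\Q)\subset H^{2n}(X\times X,\Q)
$$
is supported on a divisor.
\begin{proof}
The implication is due to Voisin \cite{V1}; see also \cite[Lemma~2.1]{BLP}. Choose $o\in X$ and put $\pi=\Delta_X-X\times o$. By \eqref{V}, the correspondence
$$
\Lambda=\tfrac12\big({\rm id}-(-1)^n\tau\big)\circ(\pi\times\pi)
$$
kills $\CH_0(X\times X)$. The argument of Bloch and Srinivas \cite{BS} shows that $\Lambda$ is represented by a rational cycle on $D\times(X\times X)$ for some divisor $D\subset X\times X$. So the image of $\Lambda^*$ in cohomology is supported on $D$. On $H^n(X,\Q)\otimes H^n(X,\Q)$ the map $\Lambda^*$ is the projector onto the exterior square.
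\end{proof}
\end{corollary}

\begin{remark}\label{three}
Lemmas~\ref{gauss} and~\ref{reduction} hold for any number $j$ of quadrics, and only Lemma~\ref{sign} restricts it. For $j=3$ and $r=2$, the space $\W$ is replaced by the hypersurface $\det p=0$ in $\PP(2^6,1^m)$, where $p$ is a symmetric $3\times3$ matrix. Its canonical class again has degree $-(m+6)$. But now $N=m/2+6$, so the bound in \eqref{degree} becomes $0$ and yields no rational curves. The case of three or more quadrics, like that of a general K3 surface, is therefore not covered.
\end{remark}

\end{document}
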